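\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}[2]{D(#1\parallel #2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\F}{\mathcal{F}}

\title{On the Existence of Delaunay Triangulations\\ in Normed and Finsler Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed Finsler manifold, of any dimension, has Delaunay triangulations. Any sufficiently dense set of sites can be repaired, by replacing each site with an arbitrarily small cluster, so that all Voronoi faces become closed balls and the Delaunay complex is homeomorphic to the manifold. Such triangulations exist at all small scales, with a bounded ratio of covering radius to separation. The same holds for every smooth, strongly convex norm on $\R^d$.

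We then show that this ratio has no universal bound. For all large $d$ there are smooth norms on $\R^d$, within a factor $1+o(1)$ of the Euclidean norm, in which \emph{every} net of ratio at most $d^{c}$ has a disconnected Voronoi face. Here $c>0$ is an absolute constant.
\end{abstract}

\section{Introduction}

The Euclidean Voronoi diagram of a generic set of sites is dual to a triangulation. Anisotropic mesh generation asks for the same duality when distances are measured in some other way. It holds for power and Bregman diagrams~\cite{BNN}, which are affine in suitable coordinates. For other distances the bisectors are curved, and duality can fail.

In the plane the situation is well understood. Labelle and Shewchuk~\cite{LS} construct sites whose anisotropic diagram has an embedded dual. Canas and Gortler~\cite{CG} treat a large class of divergences, which includes the smooth strictly convex norms. Under regularity assumptions, they prove that if the Voronoi regions are connected, then so are the Voronoi edges and vertices, and the straight-edge dual is embedded. They ask what remains of this in higher dimensions.

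From dimension three on, there are bad sets of sites. Icking, Klein, L\^e and Ma~\cite{IKLM} show that four points can lie on several spheres of a smooth norm, stably under perturbation. Boissonnat, Dyer, Ghosh and Martynchuk~\cite{BDGM} find arbitrarily dense Riemannian nets whose Delaunay complex is not a triangulation. Shelley and Tartakovsky~\cite{ST} have recently shown that, among smooth strictly convex bodies in $\R^3$, a basic Euler characteristic identity for Delaunay complexes holds for all generic sites only for ellipsoids.

The remaining question is whether there are \emph{good} sets of sites. For Riemannian manifolds it was answered by Boissonnat, Dyer and Ghosh~\cite{BDG}; see also~\cite{BRW}. They slightly perturb a fine net until its Euclidean Delaunay triangulation, in local charts, is stable under small changes of the metric. This requires the distance to be very nearly Euclidean at small scales. A non-Euclidean norm looks the same at every scale, and we know of no earlier existence theorem for general norms or Finsler metrics when $d\ge3$.

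In this paper we show that good sets of sites exist on every closed Finsler manifold (theorem~\ref{th:exist}). We also show that, for some norms, no well-spaced set of sites has a Voronoi diagram dual to a triangulation (theorem~\ref{th:nets}). The earlier obstructions exhibit particular bad configurations, whereas this one applies to all well-spaced sets at once.

\section{Voronoi diagrams with respect to Finsler distances}\label{sec:setup}

A \emph{Finsler metric} on a $d$-manifold $M$ is a function $F$ on the tangent bundle which is positive and smooth away from the zero section, is positively homogeneous, and is such that $F^2$ has positive definite Hessian on each tangent space. It need not be symmetric. A \emph{Minkowski space} is $\R^d$ with a translation-invariant Finsler metric. We write $\D{p}{c}$ for the length of a shortest path from $p$ to $c$, and $|\cdot|$ for the Euclidean norm.

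For a locally finite set of sites $S$ and a non-empty $I\subseteq S$, the \emph{Voronoi face} of $I$ is
\[
V_I=\{c:\ \D{s}{c}\le \D{q}{c}\ \text{ for all } s\in I,\ q\in S\}.
\]
The faces $V_p$ of single sites are the \emph{cells}. The \emph{Delaunay complex} consists of the sets $I$ with $V_I\neq\emptyset$. We call $S$ a \emph{$\lambda$-net} if, for some $r>0$, distinct sites are at distance at least $r$ and every point is within distance $\lambda r$ of a site.

\subsection{The closed ball property}

\begin{definition}
The set $S$ is \emph{regular} if, at every point $c$ with several nearest sites $s$, the differentials $d_c\D{s}{c}$ are affinely independent. It has the \emph{closed ball property} if it is regular and every non-empty $V_I$ is homeomorphic to a closed ball.
\end{definition}

This is the criterion of Edelsbrunner and Shah~\cite{ES}. If $S$ is regular, then $V_I$ is a manifold of dimension $d+1-|I|$ whose boundary is the union of the faces $V_{I\cup\{q\}}$, $q\notin I$. If the faces are balls, they therefore form a regular cell complex. Its barycentric subdivision is also that of the Delaunay complex, so the Delaunay complex is homeomorphic to $M$.

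A \emph{piece} is a compact set defined, in a neighborhood of itself, by finitely many smooth equations and inequalities whose active differentials are linearly independent at each of its points. Its \emph{strata} are the subsets on which a given collection of inequalities is active. Two pieces are \emph{transversal} if all their strata are, and their intersection is then a piece. We use throughout the following stability result of Guddat, Jongen and R\"uckmann~\cite{GJR}.

\begin{lemma}\label{lem:stable}
Let $P=\{g=0,\ f_1\ge0,\dots,f_k\ge0\}$ be compact. Assume that at each point of $P$ the differential $dg$ is onto, and that some vector in its kernel makes all the active $df_i$ positive. Then every sufficiently $\mathcal C^1$-close system defines, near $P$, a set homeomorphic to $P$.
\end{lemma}

\begin{proof}
After a small diffeomorphism, both systems have the same manifold $\{g=0\}$. A partition of unity gives a vector field on it along which the active $f_i$ increase. The flow lines through $\partial P$ form a two-sided collar. Each of them enters each of the two sets exactly once, and the two entrance times are close and depend continuously on the line. Sliding along the lines gives the homeomorphism.
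\end{proof}

\begin{remark}
The hypothesis holds for a piece, and it still holds if an inequality is repeated several times. Away from the points where an inequality is active, $\mathcal C^0$-closeness is enough.
\end{remark}

\section{Summary of results}\label{sec:summary}

\begin{theorem}\label{th:exist}
Let $M$ be a closed Finsler manifold of dimension $d\ge2$.
\begin{enumerate}
\item[(a)] Every sufficiently dense finite subset of $M$ is a Hausdorff limit of finite sets with the closed ball property.
\item[(b)] There is $\lambda=\lambda(M,F)$ such that $M$ has arbitrarily dense $\lambda$-nets with the closed ball property.
\end{enumerate}
The Delaunay complexes of these sets are homeomorphic to $M$.
\end{theorem}

By lemma~\ref{lem:stable}, the closed ball property persists under small motions of the sites.

The proof is in section~\ref{sec:exist}. Replacing a site by a tiny cluster subdivides the faces around it by the normal fan of the cluster. We want this fan to cut all those faces into balls. The difficulty is that the cluster has a Voronoi diagram of its own, which may be just as bad as the original one. We avoid this with nearly collinear clusters, which we call needles: in any Minkowski space, their diagrams behave like affine ones. One needle cuts the faces along one great sphere of directions, and needles nested inside each other perform any sequence of such cuts.

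\subsection{Normed spaces}

Applying theorem~\ref{th:exist} to a flat torus, and lifting a fine net to $\R^d$, gives the following.

\begin{corollary}\label{cor:norm}
Every Minkowski space contains a periodic net with the closed ball property.
\end{corollary}

In the Riemannian construction of~\cite{BDG}, the ratio $\lambda$ is bounded by an absolute constant. Our second result shows that the ratio in corollary~\ref{cor:norm} cannot be.

\begin{theorem}\label{th:nets}
There is $c>0$ such that, for all sufficiently large $d$, there is a non-empty open set of symmetric norms on $\R^d$, all within a factor $1+d^{-1/50}$ of the Euclidean norm, in which every $d^{c}$-net has a disconnected Voronoi face.
\end{theorem}

Openness refers to uniform convergence on the unit sphere, so the set contains smooth, strongly convex norms. The proof (section~\ref{sec:nets}) finds two points that have exactly the same nearest sites $\tau$, but lie in different components of $V_\tau$. A dual with one cell per connected component, as in~\cite{CG}, then has two cells on the same vertices, and its straight-edge realization is not embedded. For these norms, the conclusions of the planar theory therefore fail for every well-spaced set of sites, although all Voronoi cells are star-shaped and hence orphan-free.

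\begin{remark}
The simplices in theorem~\ref{th:exist} are curved, and we do not claim that they can be made straight. Theorem~\ref{th:nets} concerns the duality between the diagram and a triangulation. It does not decide whether the abstract Delaunay complex, which forgets multiplicities, can happen to be a manifold.
\end{remark}

\section{Construction of the Delaunay triangulation}\label{sec:exist}

\subsection{Traces and clusters}

We use the following standard facts~\cite{BCS}. Points at distance less than some $r_0>0$ are joined by a unique shortest geodesic, and $\exp_x(ru)$ is smooth in $x$, in the unit vector $u$, and in $r\ge0$. The inverse function theorem in polar coordinates then shows that, in a chart,
\begin{equation}\label{eq:smooth}
\rho^{-1}\D{x}{x+\rho v}\ \text{ is smooth in $(x,v,\rho)$ for $v\ne0$ and small $\rho\ge0$},
\end{equation}
with value $F(x,v)$ at $\rho=0$. A set of sites is \emph{dense} if its covering radius is small compared with $r_0$.

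Fix a site $p$, and let $\Sph$ be the sphere of non-zero covectors at $p$, taken up to positive scaling. A nearby point $c$ has polar coordinates $n=d_p\D{p}{c}\in\Sph$ and $\rho=\D{p}{c}$. We put $t=1/\rho$. Along a geodesic leaving $p$, the difference $\D{q}{c}-\D{p}{c}$ is non-increasing. Its derivative is negative where it vanishes, because the geodesics from $p$ and $q$ arrive at such a point in different directions. Near $V_p$, the bisector of $p$ and $q$ is therefore a smooth graph $t=\kappa_q(n)$, and
\[
V_p=\{p\}\cup\{(n,t):\ t\ge\kappa_q(n)\text{ for all }q\}.
\]
In particular $V_p$ is a ball. For a non-empty set $J$ of other sites, $V_{\{p\}\cup J}$ projects homeomorphically onto the \emph{trace}
\[
A_J=\{n\in\Sph:\ \kappa_q(n)\text{ is maximal for all }q\in J\}.
\]
Regularity along $V_p$ means that the maximal $\kappa_q$ always have affinely independent differentials. The traces are then pieces.

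A \emph{cluster} is a finite set $Y$ in a Minkowski space. We compactify the space radially, by adding the sphere $t=0$. The functions $\D{q}{c}-\D{p}{c}$ extend smoothly to this sphere, with values $\ip{n}{q-p}$. The description above remains valid if we add an index $\infty$ with $\kappa_\infty=0$, and we include this index when we speak of traces and regularity. The compactified face $\overline V_I(Y)$ meets the sphere at infinity in the \emph{cone}
\[
C_I(Y)=\{n\in\Sph:\ \text{every }y\in I\text{ minimizes }\ip{n}{\cdot}\text{ on }Y\}.
\]
For a regular cluster the minimizers are always affinely independent, so the cones are pieces.

\begin{definition}
A cluster is \emph{good} if it is regular and its non-empty faces $\overline V_I(Y)$, $I\subseteq Y$, are balls. It \emph{resolves} a family $\Sigma$ of pieces in $\Sph$ if each of its cones is transversal to each member of $\Sigma$, and meets it in a ball or not at all.
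\end{definition}

By lemma~\ref{lem:stable}, a good cluster that resolves $\Sigma$ keeps both properties under small perturbations.

\begin{lemma}[Substitution]\label{lem:subst}
Let $S$ be a regular dense set in $M$, or a regular cluster. Let $p\in S$, and let $Y$ be a good cluster in the tangent space at $p$ whose cones are transversal to the traces of $p$. Let $S_h$ be obtained by replacing $p$ with $p+hY$ in a chart. For small $h>0$ the set $S_h$ is regular, and for non-empty $I\subseteq Y$ and $J\subseteq S\setminus\{p\}$ there are homeomorphisms
\[
V_J(S_h)\cong V_J(S),\qquad V_{I\cup J}(S_h)\cong C_I(Y)\cap A_J,\qquad V_I(S_h)\cong\overline V_I(Y).
\]
When $S$ is a cluster, all faces are understood to be compactified.
\end{lemma}

\begin{proof}
Put $\varphi_y=(\D{p+hy}{c}-\D{p}{c})/h$, and let $R$ be a large constant. By~\eqref{eq:smooth}, in the region $\rho\ge Rh$ we have
\begin{equation}\label{eq:phi}
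\varphi_y=\ip{n}{y}+ht\,\psi_y(n,ht,\rho).
\end{equation}
Here $\psi_y$ is smooth up to $ht=0$ and $\rho=0$, and does not depend on $\rho$ in a Minkowski space.

The faces $V_J$ and $V_{I\cup J}$ stay a fixed distance away from $p$, where $\varphi_y\to\ip{n}{y}$ in $\mathcal C^1$. The system defining $V_J(S_h)$ converges to that of $V_J(S)$, with the inequality for $p$ repeated. The system defining $V_{I\cup J}(S_h)$, written with the $\varphi_y$, converges to that of $\{c\in V_{\{p\}\cup J}:n\in C_I(Y)\}$, which is a piece by transversality. Lemma~\ref{lem:stable} gives the first two homeomorphisms, and $S_h$ is regular along these faces.

Now consider the diagram of $p+hY$ alone. By~\eqref{eq:phi}, on each sphere of constant $\rho\ge Rh$ the minimal $\varphi_y$ have uniformly affinely independent differentials, and $\partial_t\varphi_y=O(h)$. Solving locally and using a partition of unity, we obtain a vector field $\partial_t+X$ that is tangent to all faces of this diagram, where $X$ is tangent to the spheres and $X=O(h)$. For small $h$, each flow line leaves the union of the new cells of $S_h$ exactly once (possibly at $t=0$), at a point that depends continuously on the line. Sliding along the flow lines shows that $V_I(S_h)$ is homeomorphic to its part with $\rho\le2Rh$. In the same way, $\overline V_I(Y)$ is homeomorphic to its part with $\rho\le2R$. After dilation by $1/h$, the system defining the first part converges to the system defining the second, by~\eqref{eq:smooth}. Lemma~\ref{lem:stable} applies again, and regularity holds in both regions.
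\end{proof}

\subsection{Needles}

Write the Minkowski space as $\R\times\R^{d-1}$, and covectors as $n=(n_0,n')$. Let $H=\{n_0=0\}$ and $H^\pm=\{\pm n_0\ge0\}$. Let $P\subset\R^{d-1}$ be a simplicial polytope with vertices $u_i$ and with the origin in its interior. Given distinct small numbers $s_i$, and $\theta>0$, the \emph{needle} $N_\theta$ consists of the sites
\[
p_\pm=(\mp1,0),\qquad a_i=(s_i,\theta u_i).
\]

\begin{lemma}[Needles]\label{lem:needle}
Let $\mathcal K$ and $\Sigma$ be finite families of pieces in $\Sph$, all transversal to $H$. Assume that the members of $\mathcal K$ are convex polyhedral cones, and that the vertex set of $P$ resolves $\{A\cap H:A\in\Sigma\}$. Take the $s_i$ small, then perturb the $u_i$ generically, then take $\theta$ small. The following hold.
\begin{enumerate}
\item[(i)] $N_\theta$ is good, and the compactified cells of $p_+$ and $p_-$ are disjoint.
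\item[(ii)] Each $C\in\mathcal K$ is transversal to the traces $A_J$ of $p_\pm$. If $\infty\notin J$, then $C\cap A_J$ is a ball or is empty.
\item[(iii)] Each $A\in\Sigma$ is transversal to the cones of $N_\theta$. We have $A\cap C_{p_\pm}\cong A\cap H^\pm$, and $A$ meets every other cone in a ball or not at all.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\{z:\D{z}{0}\le1\}$, and let $x(n)\in\partial B$ have outer conormal $n$. At a site $p$, the number $\kappa_q(n)$ is the parameter $\kappa$ at which the line $x(n)+\kappa v$, with $v=q-p$, meets $\partial B$ for the second time. We use this definition also when $\kappa\le0$. Taylor's formula, applied to a strongly convex defining function of $B$, gives
\[
\kappa_q(n)=-\ip{n}{v}\,G(n,v),
\]
where $G$ is smooth and positive, and $G(n,sv)=s^{-2}G(n,v)$ for $s\neq0$.

In a needle, $v=(s,\theta u)$ with $s\ne0$. Use the coordinate $m\in\Sph$ given by the direction of $(n_0,\theta n')$. After division by a positive function that does not depend on $q$,
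\begin{equation}\label{eq:kappa}
\kappa_q=-\ip{m}{b_q}\,E_q(n),\qquad b_q=\Big(\frac1s,\frac{u}{s^2}\Big),\qquad E_q(n)=\frac{G(n,(1,\theta u/s))}{G(n,(1,0))}.
\end{equation}
We put $b_\infty=0$. As $\theta\to0$, we have $E_q\to1$ in $\mathcal C^1$ as a function of $n$. Since $n$ is the direction of $(\theta m_0,m')$, the same holds as a function of $m$ away from the poles $m=(\pm1,0)$. Near each pole the convergence is still uniform, and the maximal $\kappa_q$ is unique, because the $b_q$ have distinct first coordinates. Away from the poles, any piece $A$ transversal to $H$ converges, in the coordinate $m$, to the cylinder $\{m:m'\in A\cap H\}$.

\smallskip\noindent\textbf{[Part (i)].}
For generic $u_i$, the points $b_q$ are in general position in $\R^d$. Indeed, their first coordinates are distinct, and the other coordinates of $b_{a_j}$ vary freely with $u_j$. When $p=a_i$, the three remaining points $b_\infty,b_{p_+},b_{p_-}$ are not collinear, since $u_i\ne0$. The $b_q$ thus span a full-dimensional simplicial polytope. By~\eqref{eq:kappa} and lemma~\ref{lem:stable}, the needle is regular, and the traces of $p$ are homeomorphic to the normal cones of this polytope in $\Sph$. These are balls.

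At $p=p_+$, the point $b_{p_-}=(1/2,0)$ is interior to the convex hull of $0$ and the points $b_{a_i}\approx(1,u_i)$. Hence $\kappa_{p_-}$ is never maximal.

\smallskip\noindent\textbf{[Part (ii)].}
Consider $p=p_+$. Let $\Lambda$ be the linear span of a stratum of $C\cap H$. For generic $u_i$, the restrictions of $b_\infty$ and the $b_{a_i}$ to $\R\times\Lambda$ are again in general position. The normal cones are therefore transversal to the cylinder over $C\cap H$, and meet it in pointed convex cones. This proves transversality, and it proves the second claim for the traces that avoid the poles.

One pole lies in $A_\infty$. The other lies in $A_q$, where $q$ is the site next to $p_+$ along the axis. In the coordinate $n$, each inequality defining $A_q$ converges to a positive multiple of $-n_0\ge0$. Lemma~\ref{lem:stable} gives $C\cap A_q\cong C\cap H^-$. If this convex cone is non-empty, it is not a linear subspace, since $C$ is transversal to $H$. It is therefore a ball. The case of $p_-$ is symmetric.

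\smallskip\noindent\textbf{[Part (iii)].}
The inequalities defining $C_{p_\pm}$ converge to positive multiples of $\pm n_0\ge0$, so $A\cap C_{p_\pm}\cong A\cap H^\pm$. In the coordinate $m$, the cones of $N_\theta$ are those of $N_1$. When all $s_i=0$, the set $N_1$ spans a bipyramid over $P$. With $\ell(m')=-\min_i\ip{m'}{u_i}>0$, the remaining cones of the bipyramid are
\[
\{m'\in C_I(P),\ |m_0|\le\ell(m')\}\qquad\text{and}\qquad\{m'\in C_I(P),\ m_0=\pm\ell(m')\}.
\]
They meet the cylinder over $A\cap H$ transversally, in the product of $A\cap C_I(P)$ with an interval or a point. Lemma~\ref{lem:stable} gives the claim for all small $s_i$ and $\theta$.
\end{proof}

\subsection{Nested needles}

A finite family of pieces in $\Sph$ has \emph{depth} $0$ if its non-empty members are balls. It has depth at most $k+1$ if there is a great sphere $H$, transversal to all its members $A$, such that both families $\{A\cap H^+\}$ and $\{A\cap H^-\}$ have depth at most $k$. The next lemma is proved in Appendix A.

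\begin{lemma}[Cutting]\label{lem:cut}
Every finite family of pieces in $\Sph$ has finite depth.
\end{lemma}

\begin{proposition}\label{prop:resolve}
In every Minkowski space, every finite family $\Sigma$ of pieces in $\Sph$ is resolved by a good cluster with full-dimensional convex hull.
\end{proposition}

\begin{proof}
We use induction on $d$. Two points suffice when $d=1$. For $d\ge2$, we first ignore the condition on the hull and use a second induction, on the depth of $\Sigma$. A single point resolves a family of depth $0$.

Otherwise let $H$ be the first cut, and choose linear coordinates in which $H=\{n_0=0\}$. By induction on the depth, there are good clusters $Y_\pm$ that resolve $\{A\cap H^\pm:A\in\Sigma\}$. After a small generic rotation, their cones are also transversal to $H$, and to all $A$ and $A\cap H$. Let $\mathcal K$ be the family of these cones, and put
\[
\Sigma'=\Sigma\cup\{A\cap C:\ A\in\Sigma,\ C\in\mathcal K\}.
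\]
By induction on $d$, the intersections of the members of $\Sigma'$ with $H$ are resolved by a good full-dimensional cluster in Euclidean $\R^{d-1}$. Its convex hull $P$ is simplicial, and we translate it to have the origin in its interior.

Apply lemma~\ref{lem:needle} to $\mathcal K$, $\Sigma'$ and $P$. Replace $p_+$, and then $p_-$, by tiny copies of $Y_+$ and $Y_-$. The first replacement does not change the cell of $p_-$. By parts (i) and (ii), and by lemma~\ref{lem:subst}, the resulting cluster $Y$ is good.

As the two copies shrink, the system defining a cone of $Y$ converges, up to repeated inequalities, to the system defining
\[
C_J(N_\theta)\qquad\text{or}\qquad C_I(Y_\pm)\cap C_{\{p_\pm\}\cup J}(N_\theta),
\]
where $J\subseteq\{a_i\}$, and $J$ may be empty in the second form. By part (iii), these sets are transversal to each $A\in\Sigma$. If $J\neq\emptyset$, they meet $A$ in a ball or not at all. If $J=\emptyset$, the intersection is homeomorphic to $A\cap C_I(Y_\pm)\cap H^\pm$, which is a ball or is empty by the choice of $Y_\pm$. Lemma~\ref{lem:stable} shows that $Y$ resolves $\Sigma$.

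The hull of $Y$ is full-dimensional whenever at least one cut is made. By lemma~\ref{lem:cut}, we can always begin with a cut.
\end{proof}

\subsection{Repairing the diagram}

\begin{proof}[Proof of theorem~\ref{th:exist}]
\textbf{[Part (a)].}
Since $d_p\D{p}{c}\neq0$, Sard's theorem shows that an arbitrarily small perturbation makes the sites regular. Visit the original sites one at a time. At a site $p$, take a good cluster that resolves its current traces (proposition~\ref{prop:resolve}), and substitute a tiny copy of it for $p$. By lemma~\ref{lem:subst}, the set remains regular, every non-empty face that involves a new site is a ball, and every other face keeps its homeomorphism type. After the last visit all faces are balls.

\smallskip\noindent\textbf{[Part (b)].}
Take a maximal $\epsilon$-separated set in an auxiliary Riemannian metric, and rescale all distances by $1/\epsilon$. Let $R$ be a constant much larger than the covering radius. Color the sites with a bounded number of colors, so that sites of the same color are much farther apart than $R$.

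We make two passes through the colors. In the first, we move each site by less than $1/10$, so that any sites already moved have affinely independent differentials wherever they are equidistant at distance at most $R$. In the second, we replace each site by a small cluster as in part (a). Operations on sites of the same color do not interact.

We claim that, after each color, the separation and the smallest singular values expressing this independence can be kept above a positive constant that does not depend on $\epsilon$. Otherwise, consider the first color at which this fails. There is then a sequence $\epsilon_k\to0$ of local configurations in which the best attainable bound tends to zero. By the bounds from the previous color and by~\eqref{eq:smooth}, a subsequence converges to a configuration in a tangent Minkowski space that satisfies those bounds. Perform the operation there; it involves only the faces near one cell. By lemma~\ref{lem:stable}, the same displacement, or the same cluster, works for all large $k$ with uniform bounds. This is a contradiction. The final set is therefore a $\lambda$-net, with $\lambda$ independent of $\epsilon$.
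\end{proof}

\section{Norms in which every well-spaced diagram fails}\label{sec:nets}

In high dimension, every net has many Voronoi faces along which one further site is almost as close as the defining ones. A small crease in the unit sphere lets that site cut the face in two. This local effect is related to the one used in~\cite{IKLM,BDGM}. We place creases at random, and show that the number of independent opportunities far exceeds the number of degrees of freedom of the net. The lemmas of this section are proved in Appendix B.

Let $c_*>0$ be a small absolute constant, let $d$ be large, and put
\[
\lambda=d^{c_*},\quad \delta=d^{-1/100},\quad \delta_1=\delta\lambda^4,\quad \eta=\delta^3,\quad \varepsilon=d^{-4/5},\quad \alpha=\lambda^{-100d},\quad\gamma=\alpha^9 .
\]
All implicit constants are absolute. We write $\poly$ for $d^{O(1)}$, and call a quantity \emph{negligible} if it is at most $\alpha^{1/2}$ in absolute value.

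The set $S$ has Euclidean separation at least $1$ and covering radius at most $\lambda$. Near the unit ball only the set $S_0=\{s\in S:|s|\le5\lambda\}$ matters, and $|S_0|\le N:=(11\lambda)^d$. We write $[z]$ for the direction of $z$ in projective space, which carries the angular metric.

\subsection{The random norm}

We define
\begin{equation}\label{eq:norm}
\|z\|^2=|z|^2\big(1+w([z])+b([z])\big),
\end{equation}
where $w$ and $b$ are independent random functions.

\smallskip\noindent\textbf{Weights.}
Take a maximal $\delta_1$-separated set of directions. For its $k$th point, let $\chi_k$ be a standard smooth cutoff, equal to $1$ within distance $2\delta_1$ and to $0$ beyond $3\delta_1$. Put $w=\sum_k\omega_k\chi_k$, with the $\omega_k$ independent and uniform in $[0,\alpha]$. At most $e^{O(d)}$ terms overlap, so $w$ is negligible in $\mathcal C^2$. Its only purpose is to break ties, as in the isolation lemma~\cite{MVV}.

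\smallskip\noindent\textbf{Creases.}
Fix a smooth function $\chi$ with values in $[0,1]$, supported in $[1/2,3/2]$, with $\chi(1)=1$. Let $K$ be a large constant. The \emph{crease} with center $u$ and depth $t\in[0,\delta^2/K]$ is the function
\[
\chi(\vartheta/\delta)\,\big(\delta|\vartheta-\delta|/K-t\big),
\]
where $\vartheta$ is the distance to $u$. Choose pairs $(u,t)$ by a uniform Poisson process that has on average $1/N$ centers in a cap of radius $\delta_1$. Discard every center that is within $4\delta$ of another one. Let $b$ be the sum of the remaining creases, whose supports are disjoint.

\smallskip
The kink of a crease is convex. For large $K$, the function $w+b$ is at most $\delta^2/2$ in absolute value, is $O(\delta)$-Lipschitz, and has distributional second derivative at least $-1$ along great circles. Hence $h=\sqrt{1+w+b}$ satisfies $h''+h\ge0$ along great circles, and~\eqref{eq:norm} always defines a norm.

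\subsection{Independent trials}

\begin{lemma}\label{lem:trials}
After a translation of $S$, the unit ball contains at least $\delta^{-d}\lambda^{-O(d)}$ \emph{trial points} $c_i$ with the following properties.
\begin{enumerate}
\item[(i)] The directions $[s-c_i]$, over all $i$ and all $s\in S_0$, are pairwise at least $10\delta_1$ apart.
\item[(ii)] For each $i$ there is a set $A$ of at least $d^2$ sites $a$ with $|a-c_i|^2\le\min_s|s-c_i|^2+\varepsilon$, whose uniform distribution has variance at most $\delta^7$ in every direction.
\end{enumerate}
\end{lemma}

Fix a trial point $c_0$. Let $U$ and $U'$ be the closed balls around it of radii $\delta\lambda^3$ and $2\delta\lambda^3$. By (ii) and separation, all sites are at distance at least $1/4$ from $U'$. Each direction $[s-c]$ therefore varies by $o(\delta_1)$ for $c\in U'$. Let
\[
f_s(c)=|s-c|^2\big(1+w([s-c])\big),\qquad s\in S_0,
\]
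be the squared distances before the creases are added. By (i), on $U'$ different sites depend on disjoint sets of weights. Each site also has a weight, which we call its \emph{own} weight, whose cutoff equals $1$ throughout $U'$.

For $p\in\tau\subseteq S_0$ and $\zeta\in\R$, put
\[
Z=\{c\in U':f_s=f_p\ \text{ for }s\in\tau\},\qquad
\F(\zeta)=\{c\in Z\cap U:f_q\ge f_p+\zeta\ \text{ for }q\notin\tau\}.
\]
Thus $\F(\gamma)$ and $\F(-\gamma)$ approximate the face of $\tau$ from inside and from outside.

\begin{definition}\label{def:weak}
A \emph{weak spot} is a simplex $\tau\subseteq S_0$, together with a site $r\notin\tau$, such that:
\begin{enumerate}
\item[(a)] all altitudes of $\tau$ are at least $\eta/2$, and $r$ is within $2\eta$ of its affine hull;
\item[(b)] some $x_1\in\F(\gamma)$ satisfies $|x_1-c_0|\le6\delta$ and $f_r(x_1)-f_p(x_1)\le\eta$;
\item[(c)] $L:=\diam\F(\gamma)\ge\gamma$, and $\diam\F(-\gamma)\le2L$.
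\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:weak}
With probability at least $2^{-d-3}$ over the weights, there is a weak spot.
\end{lemma}

We say that the trial \emph{succeeds} if the following holds for all continuous functions $\hat f_s$, $s\in S_0$, that are within $\gamma^2$ of $\|s-\cdot\|^2$ on $U'$. There are a set $\tau$ and an open set $\Omega\subset U$ such that the face of $\tau$ in the minimization diagram of the $\hat f_s$ misses $\partial\Omega$, and contains points of $U'$ on both sides of $\partial\Omega$ whose set of minimizers is exactly $\tau$.

\begin{lemma}\label{lem:crease}
Given weights for which there is a weak spot, the trial succeeds on an event of probability at least $\lambda^{-O(d)}$. This event depends only on the Poisson points within $\delta_1$ of the directions $[s-c_0]$, $s\in S_0$.
\end{lemma}

\begin{proof}[Proof of theorem~\ref{th:nets}]
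Fix $S$, translated as in lemma~\ref{lem:trials}. Different trials use disjoint sets of weights and disjoint parts of the Poisson process. By the three lemmas, the probability that no trial succeeds is at most $\exp(-\delta^{-d}\lambda^{-O(d)})$.

Divide the possible sets $S_0$ into classes, in each of which the sites correspond up to distance $\gamma^3$. This requires at most $N(\poly/\gamma^3)^{dN}=\exp(\lambda^{O(d)})$ classes. Choose one representative from each class. Since $\delta^{-1}=\lambda^{1/(100c_*)}$, for small $c_*$ a union bound gives one norm for which every representative has a successful trial.

Replacing a representative by any member of its class, and the norm by any norm within a factor $1+\gamma^3$, changes the squared distances on $U'$ by less than $\gamma^2$. For all these norms, every $S$ therefore has a disconnected face. Finally, a $(\lambda/2)$-net for such a norm satisfies our assumptions on $S$ after scaling. We may take $c=c_*/2$.
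\end{proof}

\section{Conclusion and open problems}

Every smooth Finsler distance, in every dimension, has Voronoi diagrams that are dual to triangulations. In contrast with the plane, such diagrams cannot in general be obtained from well-spaced sites.

The main remaining question is whether every smooth norm has a net whose dual is embedded with \emph{straight} simplices. For the norms of theorem~\ref{th:nets}, such a net would need ratio larger than $d^c$. It would also be useful to know whether the best ratio in corollary~\ref{cor:norm} is bounded over all norms of a fixed dimension, in particular for $d=3$. Our construction gives no explicit bound.

\section*{Appendix A: cutting pieces into balls}

\begin{proof}[Proof of lemma~\ref{lem:cut}]
After cutting along $d$ generic great spheres, each resulting family lies in an open hemisphere. By central projection, it suffices to treat families in $\R^n$, cut by affine hyperplanes. We use induction on $n$, the case $n=0$ being trivial. By lemma~\ref{lem:stable}, a sequence of cuts that works for one family works for all $\mathcal C^1$-close families.

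Let $\ell$ be a non-zero linear function. Call $x$ a \emph{critical point of order $j$} if it lies in the closure of a $j$-dimensional stratum $B$ of some member, and $\ell$ vanishes on $T_xB$. A generic $\ell$ has finitely many critical points. We use a second induction, on the largest order $k$ of a critical point of such an $\ell$.

Fix a level $H=\{\ell=z\}$, and surround each critical point $x\in H$ by a small simplex $\Delta_x$. We first choose the facet normals of these simplices, and a further linear function $\ell'$, generically with respect to $\ell$ and to the differentials of all constraints at the points $x$. We then take the simplices small, with their facet hyperplanes in generic positions. Call these hyperplanes \emph{walls}.

We claim that the family, cut to a slab $z'\le\ell\le z''$, has finite depth whenever $z'$ and $z''$ are generic and close to $z$. This suffices, since by compactness the range of $\ell$ can be divided into finitely many such slabs. To prove the claim, cut along all the walls. Each resulting family either avoids the critical points in $H$ or lies in some $\Delta_x$.

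\smallskip\noindent\textbf{[No critical point].}
Before they are cut to the slab, the members $A$ are transversal to $H$. Stretch the slab to unit thickness. As $z',z''\to z$, the members converge in $\mathcal C^1$ to the products $(A\cap H)\times[0,1]$. These have finite depth by induction on $n$.

\smallskip\noindent\textbf{[Inside $\Delta_x$, with $k\ge1$].}
Each stratum is obtained by intersecting an old stratum $B$, whose closure contains $x$, with some walls and possibly with one side of the slab. Call it exceptional if it uses a side of the slab and $\ell$ vanishes on $T_xB$. Exceptional strata have dimension at most $k-1$. For any other stratum of positive dimension, the differentials at $x$ of its equations and of $\ell'$ are independent. Since $\Delta_x$ is small, $\ell'$ is not critical on its closure. The second induction therefore applies to a small generic perturbation of $\ell'$.

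\smallskip\noindent\textbf{[Inside $\Delta_x$, with $k=0$].}
We show that every non-empty member $A$ is already a ball. Let it have dimension $j\ge1$. In coordinates $\R^j$ on the manifold defined by its equations, it is given by inequalities $f_i\ge0$. Their gradients are close to constant vectors $e_i$, and that of $\ell'$ is close to a vector $e_0$. Any $j$ or fewer of these vectors are independent, provided that we do not take both sides of the slab, which are never active together.

Call $y\in A$ stationary if $d\ell'$ is a non-negative combination of the active $df_i$. At such a point exactly $j$ constraints are active, and $e_0$ is interior to the cone spanned by the corresponding $e_i$. For any other $y'\in A$, the mean value theorem gives $\ip{e_i}{y'-y}\ge-o(|y'-y|)$ for these $i$, as $\Delta_x$ shrinks. Hence $\ip{e_0}{y'-y}$ is at least a fixed positive multiple of $|y'-y|$, and $\ell'(y')>\ell'(y)$. The only stationary point is thus the unique minimum of $\ell'$.

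At every other point, Gordan's alternative gives a vector that decreases $\ell'$ and increases all active constraints. By lemma~\ref{lem:stable}, the homeomorphism type of $A\cap\{\ell'\le a\}$ is constant for $a>\min_A\ell'$. For $a$ near the minimum this set is, after dilation, a perturbed simplex. For large $a$ it is $A$.
\end{proof}

\section*{Appendix B: trials for the random norm}

\begin{proof}[Proof of lemma~\ref{lem:trials}]
Call a site $s$ \emph{near} $c$ if $|s-c|^2\le\min_q|q-c|^2+\varepsilon$. Put $\theta=\varepsilon/(5\lambda^2)$. If $y$ is in the Euclidean cell of $s$ and $c=s+(1+\theta)(y-s)$, then
\[
|s-c|^2-|q-c|^2=2(1+\theta)\ip{y-s}{q-s}-|q-s|^2\le\theta|q-s|^2 .
\]
The left side is negative when $|q-s|>2(1+\theta)\lambda$. So $s$ is near every point of its cell dilated by $1+\theta$.

The cells tile space. The average number of near sites over large balls is therefore asymptotically at least $(1+\theta)^d\ge2\exp(d^{0.15})$. This number never exceeds $N$. Hence in some unit ball, which we move to the origin, a fraction at least $1/N$ of the points have at least $\exp(d^{0.15})$ near sites.

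Choose the trial points greedily among these points. When $j$ of them have been chosen, condition (i) excludes only points within $O(\delta_1\lambda^2)$ of one of $(j+1)N^2$ lines. These form a fraction at most $(j+1)\delta^{d}\lambda^{O(d)}$ of the ball. This gives the stated number of trial points.

For (ii), start with all the near sites, whose total variance is at most $4\lambda^2$. Put $v=\delta^7$. If the variance in some direction exceeds $v$, divide the set into slabs of width $\sqrt v$ orthogonal to that direction. The mean total variance within the slabs is smaller than the original one by at least $3v/4$. By Markov's inequality, some slab contains a fraction $1/\poly$ of the set and lowers the total variance by $v/2$. Pass to that slab and repeat. There are at most $8\lambda^2/v$ steps, so we lose a factor of at most $\exp(d^{0.1})$.
\end{proof}

Both remaining proofs use the following observation. Suppose that the altitudes of $\tau$ are at least $\eta/2$. The map $c\mapsto(f_s-f_p)_{s\in\tau\setminus\{p\}}$ differs negligibly, in $\mathcal C^1$, from an affine map whose linear part has a right inverse of norm at most $\poly$. Brouwer's fixed point theorem then gives:
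\begin{itemize}
\item[$(*)$] Let $\mu$ be negligible. If the $f_s$, $s\in\tau$, agree up to $\mu$ at $c\in U$, then any continuous functions within $\mu$ of them agree exactly at some point within $\mu\cdot\poly$ of $c$.
\end{itemize}

\begin{proof}[Proof of lemma~\ref{lem:weak}]
Let $A$ be the set given by lemma~\ref{lem:trials}, and let $\bar a$ be its mean. Call $f_s-\min_qf_q$ the \emph{gap} of $s$. Let $g$ be a standard Gaussian vector, and put
\[
\xi=c_0+\delta g/\sqrt d,\qquad \nu=\varepsilon/\delta^2,\qquad
\Gamma(c)=\frac1{|A|}\sum_{a\in A}|a-c|^2-\min_sf_s(c).
\]
Up to a negligible error, $\Gamma$ is the mean gap of $A$. It is a maximum of functions with negligible Hessians. So $\Psi(c)=\Gamma(c)+\nu|c-\xi|^2$ is strongly convex, and it has a unique minimizer $x$ on $U'$. Let $\sigma$ be the set of sites with zero gap at $x$.

The inequality $|g|\le2\sqrt d$ fails with exponentially small probability. When it holds, $\Psi(x)\le\Psi(c_0)\le5\varepsilon$, and so
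\begin{equation}\label{eq:near}
\Gamma(x)\le5\varepsilon,\qquad|x-\xi|\le3\delta,\qquad|x-c_0|\le5\delta .
\end{equation}
We work on this event. Put $\tilde s=x-\nabla f_s(x)/2$, which is negligibly close to $s$. Optimality gives convex coefficients $\beta_s$ with
\begin{equation}\label{eq:kkt}
\sum_{s\in\sigma}\beta_s\tilde s=\bar a+\nu(\xi-x).
\end{equation}

Almost surely the points $\tilde s$, $s\in\sigma$, are affinely independent, by Sard's theorem applied to the own weights. Almost surely all $\beta_s>0$, since otherwise~\eqref{eq:kkt} places $\xi$ in a smooth image of a $(d-1)$-dimensional set. The implicit function theorem then shows that, locally, $\sigma$ is constant and $x$ is smooth in $\xi$ and in the weights. It also gives
\begin{equation}\label{eq:deriv}
\ip{v}{(\partial x/\partial\xi)\,v}\ge\tfrac12|\pi v|^2,
\end{equation}
where $\pi$ projects orthogonally onto the complement of the span of the differences of the $\tilde s$, $s\in\sigma$.

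\smallskip\noindent\textbf{[Most of $A$ is close to the affine hull of $\sigma$].}
As a function of $\xi$, the point $x$ is the Lipschitz gradient of a convex function. The left side of~\eqref{eq:deriv} is therefore non-negative almost everywhere, also outside our event. For $a\in A$, put $v_a=a-\bar a$ and
\[
h_a(c)=\frac12\Big(\frac1{|A|}\sum_{a'\in A}|a'-c|^2-|a-c|^2\Big).
\]
This function is affine, with gradient $v_a$. Gaussian integration by parts gives
\[
\mathbb E\,\ip{v_a}{(\partial x/\partial\xi)\,v_a}=\frac{\sqrt d}{\delta}\;\mathbb E\big[h_a(x)\ip{g}{v_a}\big].
\]
Gaps are non-negative, so by~\eqref{eq:near} the mean of $|h_a(x)|$ over $A$ is $O(\varepsilon)$. Also $|h_a|\le\poly$ on $U'$, and $|\ip{g}{v_a}|=O(\lambda\log d)$ outside an event of probability $d^{-\omega(1)}$. The mean over $A$ of the right side is thus $O(\lambda\varepsilon\sqrt d\log d/\delta)=o(\eta^2)$. By~\eqref{eq:kkt}, \eqref{eq:deriv} and Markov's inequality, with probability $1-o(1)$ nine tenths of $A$ lie within $\eta/2$ of the affine hull of the $\tilde s$, $s\in\sigma$.

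\smallskip\noindent\textbf{[Sites outside $\sigma$ have gap at least $\alpha^2$].}
If $q\notin\sigma$, then $x$ is also the minimizer of the problem in which $q$ is removed from $\min_sf_s$. That minimizer does not depend on the own weight of $q$, while $f_q$ grows with this weight at rate at least $1/16$. So the gap of $q$ lies in $(0,\alpha^2)$ with probability at most $16\alpha$. The sum over $q$ is $o(1)$.

\smallskip\noindent\textbf{[The altitudes of $\sigma$ are at least $\alpha^2$].}
Vary only the own weight $\omega$ of a site $q$. The mixed derivatives of $f_q$ in $c$ and $\omega$ are $O(\lambda)$. For some $Q\le\poly$, the function $\Psi+Q\omega^2-\nu|c|^2/2$ is therefore jointly convex in $(c,\omega)$. Hence $W(\omega)=\min_c\Psi+Q\omega^2$ is convex, and
\[
W(\omega+h)+W(\omega-h)-2W(\omega)\ge\tfrac\nu4\,|x(\omega+h)-x(\omega-h)|^2 .
\]
Thus $W''\ge\nu|\dot x|^2$ almost everywhere on our event. Since $W$ is $\poly$-Lipschitz, the integral of $|\dot x|^2$ in $\omega$ over this event is at most $\poly$.

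If $q\in\sigma$ and $|\sigma|\ge2$, differentiating the equalities between the $f_s$, $s\in\sigma$, shows that the altitude of $\tilde q$ is at least $1/(32|\dot x|)$. By Markov's inequality, this altitude is below $\alpha^2$ with probability at most $\alpha^3\cdot\poly$. The sum over $q$ is again $o(1)$.

\smallskip\noindent\textbf{[Choice of $\tau$ and $r$].}
Assume that all the preceding conclusions hold. By~\eqref{eq:near}, nine tenths of $A$ have gap $O(\varepsilon)$ at $x$. We distinguish three cases, measuring simplices with the points $\tilde s$.
\begin{enumerate}
\item Some altitude of $\sigma$ is below $\eta$. Choose a non-empty $\tau\subseteq\sigma$ that maximizes $(|\tau|-1)!\,\mathrm{vol}(\tau)/\eta^{|\tau|}$. Its altitudes are at least $\eta$, so $\tau\ne\sigma$. Any $r\in\sigma\setminus\tau$ is within $\eta$ of its affine hull.
\item All altitudes are at least $\eta$, and $|\sigma|\le d$. Take $\tau=\sigma$. Choose $r\in A\setminus\sigma$ with gap $O(\varepsilon)$ and within $\eta$ of the affine hull.
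\item All altitudes are at least $\eta$, and $|\sigma|=d+1$. Obtain $\tau$ by deleting a site with $\beta_s\le1/(d+1)$. By~\eqref{eq:kkt}, $\bar a$ is within $o(\eta)$ of the hyperplane spanned by $\tau$. Since $\delta^7=o(\eta^2)$, nine tenths of $A$ are within $\eta$ of that hyperplane. Choose $r$ as in the second case.
\end{enumerate}
In all cases $|\tau|\le d$. Replacing $\tilde s$ by $s$ gives condition (a) of definition~\ref{def:weak}.

Choose a vector $y$ such that $\ip{\nabla f_s(x)-\nabla f_p(x)}{y}$ equals $0$ for $s\in\tau$ and $1$ for $s\in\sigma\setminus\tau$. We can take $1/\poly\le|y|\le\poly/\alpha^2$. At the two points $x+\alpha^6y$ and $x+2\alpha^6y$, the errors of the linear approximation are at most $\alpha^8\cdot\poly$. Move both points onto $Z$ using $(*)$. All sites outside $\tau$ then have gap at least $\alpha^6/2$. Hence $\F(\alpha^7)$ has diameter at least $\alpha^7$, and contains a point $x_1$ negligibly close to $x$. This gives (b) and the first half of (c).

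\smallskip\noindent\textbf{[The second half of (c)].}
Fix a value of $\xi$ for which the set $\mathcal E$ of weights satisfying everything above has probability at least $1/2$. Given weights in $\mathcal E$, add $\zeta\in[0,\alpha^8]$ to each weight that affects, on $U'$, a site outside $\tau$. This leaves $Z$ unchanged and preserves the conditions already obtained. The sets $\F_\zeta$ for the shifted weights increase with $\zeta$, and
\[
\F_\zeta(-\gamma)\subseteq\F_{\zeta+32\gamma}(\gamma).
\]
The monotone function $\log\diam\F_\zeta(\gamma)$ has total variation $O(\log(1/\alpha))$. So (c) holds for all $\zeta$ outside a set of measure $O(\gamma\log(1/\alpha))=o(\alpha^8)$.

The shift takes some weight out of $[0,\alpha]$ with probability $o(1)$. By Fubini's theorem, a single value of $\zeta$ therefore produces a weak spot from a subset of $\mathcal E$ of probability at least $1/4$. On this subset the shift is a piecewise translation. By strong convexity it moves $x$ by less than $\alpha^3$. We can thus recover $\sigma$ from the shifted weights, as the set of sites with gap below $\alpha^2/2$ at the new minimizer. Since $\tau\subseteq\sigma$, the shift is at most $2^{d+1}$-to-one, and its image has probability at least $2^{-d-3}$.
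\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:crease}]
By condition (a), we can write $r-p=\sum_{s\in\tau}\beta_s(s-p)+v$ with $|v|\le2\eta$ and $|\beta_s|\le\poly$. The function $f_r-f_p-\sum_s\beta_s(f_s-f_p)$ is then $5\eta$-Lipschitz on $U'$. On $Z$, it follows that $f_r-f_p$ and
\[
\Phi(c)=\frac{f_r(c)-f_p(c)}{|r-c|^2}
\]
are $O(\eta)$-Lipschitz and, by (b), of size $O(\eta)$.

Let $e=(r-p)/|r-p|$. For $c,c'\in Z$, these estimates give $\ip{e}{r-c}\ge1/3$ and $|\ip{e}{c-c'}|=O(\eta)|c-c'|$. Since $|r-c|\le2\lambda$, the line $cc'$ makes an angle of at least $1/(7\lambda)$ with $r-c$. By the law of sines,
\begin{equation}\label{eq:angle}
|c-c'|=O(\lambda^2)\cdot\operatorname{dist}\big([r-c],[r-c']\big)\qquad\text{for }c,c'\in Z .
\end{equation}

\smallskip\noindent\textbf{[Placing the crease].}
Choose $x_2\in\F(\gamma)$ with $|x_2-x_1|\ge L/2$. Put $e_i=[r-x_i]$ and $m=L/\lambda^4$. Then $m=o(\delta)$, and by~\eqref{eq:angle} also $m=o(\operatorname{dist}(e_1,e_2))$. Call a pair $(u,t)$ suitable if
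\[
\delta-2m\le\operatorname{dist}(u,e_1)\le\delta-m,\qquad \angle\, u\,e_1e_2\ge\frac{3\pi}4,\qquad \frac{\delta m}{4K}\le t-\Phi(x_1)\le\frac{\delta m}{2K}.
\]
For such a pair, $\operatorname{dist}(u,e_2)\ge\delta+m$ and $0\le t\le\delta^2/K$.

Among the pairs whose center lies in the cap of radius $\delta_1$ around $[r-c_0]$, the suitable ones form a fraction at least $e^{-O(d)}(\delta/\delta_1)^{d-1}(m/\delta)^2\ge\lambda^{-O(d)}$. So, with probability at least $\lambda^{-O(d)}$, the caps around the directions $[s-c_0]$ contain exactly one Poisson point, and it is suitable. This point is not discarded. On $U'$, its crease is the only one that has any effect, and it affects only the site $r$.

Let $\Omega$ be the set of interior points $c$ of $U$ with $\operatorname{dist}([r-c],u)<\delta$. Let $\hat f_s$ be functions as in the definition of success.

\smallskip\noindent\textbf{[The face has points on both sides].}
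We have $\eta L=o(\delta m)$. By (c), $\Phi$ therefore varies by $o(\delta m)$ on $\F(-\gamma)$. At $x_1$ and $x_2$ the crease has value at least $\min(0,\delta m/K-t)$. Hence
\[
\Phi(x_i)+b(e_i)\ge\min\big(\Phi(x_i),\ \delta m/(4K)\big)\ge\gamma/\poly .
\]
All the other sites outside $\tau$ have gap at least $\gamma$ at these points. By $(*)$, within $\gamma^2\cdot\poly$ of each $x_i$ there is a point where the minimal $\hat f_s$ are exactly those with $s\in\tau$. The first of these points is in $\Omega$, and the second is outside $\overline\Omega$.

\smallskip\noindent\textbf{[The face misses $\partial\Omega$].}
Suppose that $c\in\partial\Omega$ belongs to the face. By $(*)$, there is $c'\in Z$ within $\gamma^2\cdot\poly$ of $c$. The direction $[r-c']$ is within $3\delta$ of $e_1$, so~\eqref{eq:angle} gives $|c'-x_1|=O(\delta\lambda^2)$. Both $c$ and $c'$ are therefore interior to $U$. Hence $\operatorname{dist}([r-c],u)=\delta$, and the crease has value $-t\le0$ at $c$.

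It follows that $f_q(c)\ge f_p(c)-2\gamma^2$ for all $q$, including $r$, and so $c'\in\F(-\gamma)$. But then $\Phi(c)-t\le-\delta m/(8K)$. This forces $\hat f_r(c)<\hat f_p(c)$, a contradiction.
\end{proof}

\end{document}
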